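\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\K}{\mathfrak K}

\begin{document}
\title{\Large\textbf{A NEAR-LINEAR SATURATION BOUND FOR ALL SERIES-PARALLEL POSETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
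\maketitle

\begin{abstract}
The induced saturation number $\sat(n,\cP)$ is the least size of a maximal family of subsets of $[n]$ with no induced copy of the poset $\cP$. It is conjectured to be $O(n)$ for every $\cP$, but the general upper bound is a polynomial whose degree grows with $\cP$.

We prove the conjecture up to a polylogarithmic factor for every series-parallel poset, that is, for every poset with no induced copy of the four-point poset $\mathcal N$. If such a poset has width $w\geq2$, then $\sat(n,\cP)=O\big(n(\log n)^{\lfloor\log_2w\rfloor-1}\big)$. We obtain the conjectured bound $O(n)$ for every series-parallel poset that avoids three particular six-point posets.
\end{abstract}

\section{Introduction}
All posets in this paper are finite, and all copies and subposets are induced. A family $\cF$ of subsets of $[n]$ is \textit{$\cP$-free} if no subfamily of $\cF$, ordered by inclusion, is isomorphic to $\cP$. A maximal $\cP$-free family is called \textit{$\cP$-saturated}, and the \textit{induced saturation number} $\sat(n,\cP)$ is the least size of such a family.

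The subject began with the work of Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{sperner} on chains, and the induced problem was posed by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Its main concern is the possible rates of growth of $\sat(n,\cP)$. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi}, improving on Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{klmpp}, showed that an unbounded saturation number is $\Omega(\sqrt n)$. Ivan and Jaffe proved that the growth is linear for the diamond \cite{diamond,exact}, and later that it is bounded or linear for every poset on at most four points \cite{four}.

For upper bounds, the central conjecture is that $\sat(n,\cP)=O(n)$ for every poset $\cP$ (see \cite{polynomial,gluing}). Bastide, Groenland, Ivan and Johnston \cite{polynomial} gave a polynomial bound, which became $O(n^{|\cP|-1})$ through the work of Fl\'idr, Ivan and Jaffe \cite{flidr} and of Bastide, Hodor, La and Trotter \cite{cube}. Linear bounds have come from constructions designed for posets of a particular shape. These include antichains \cite{ferrara,antichain}, the butterfly \cite{klmpp}, complete bipartite posets \cite{liu}, complete multipartite posets \cite{gluing,sums}, and posets formed by adding an isolated point to a poset with a greatest and a least element \cite{gluing}. Unions of chains are studied in \cite{klmpp,chains}.

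Two operations recur in this list. The \textit{disjoint union} $\cP_1+\cP_2$ has no relations between its two parts, while the \textit{linear sum} $\cP_2*\cP_1$ has all of $\cP_2$ above all of $\cP_1$. A poset is \textit{series-parallel} if it can be built from single points by these operations, nested in any way. Equivalently, it contains no copy of the poset $\mathcal N$ drawn below (see \cite{vtl}).

\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (0,1)--(0,0)--(1,1)--(1,0);
\foreach \x/\y in {0/0,0/1,1/0,1/1} \fill (\x,\y) circle (2.5pt);
\node at (0.5,-0.7) {$\mathcal N$};
\foreach \x in {3.5,5,8}{
\draw (\x-0.5,1)--(\x,0)--(\x+0.5,1);
\fill (\x-0.5,1) circle (2.5pt); \fill (\x,0) circle (2.5pt); \fill (\x+0.5,1) circle (2.5pt);}
\foreach \x in {9.5,12.5,14}{
\draw (\x-0.5,0)--(\x,1)--(\x+0.5,0);
\fill (\x-0.5,0) circle (2.5pt); \fill (\x,1) circle (2.5pt); \fill (\x+0.5,0) circle (2.5pt);}
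\node at (4.25,-0.7) {$\cV+\cV$};
\node at (8.75,-0.7) {$\cV+\Lambda$};
\node at (13.25,-0.7) {$\Lambda+\Lambda$};
\end{tikzpicture}
\end{center}

We prove the conjecture, up to a polylogarithmic factor, for all series-parallel posets. The power of the logarithm is governed by a version of the Horton--Strahler number of a tree. Define the \textit{branching number} $s(\cP)\geq0$ of a non-empty poset by the following rule: $s(\cP)\geq t+1$ if and only if $\cP$ contains a copy of $\cR_1+\cR_2$, where $\cR_1$ and $\cR_2$ are non-empty connected posets with branching number at least $t$. Thus $s$ does not increase on passing to a subposet, $s(\cP)=0$ exactly when $\cP$ is a chain, and $\cP$ has an antichain of size $2^{s(\cP)}$.

\begin{theorem}\label{main}
If $\cP$ is a series-parallel poset that is not a chain, then
$$\sat(n,\cP)=O\big(n(\log n)^{s(\cP)-1}\big).$$
\end{theorem}

Chains have bounded saturation number \cite{sperner}, and a connected poset that is not a chain contains $\cV$ or $\Lambda$. So the case $s(\cP)\leq1$ gives the following.

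\begin{corollary}\label{linear}
If $\cP$ contains none of $\mathcal N$, $\cV+\cV$, $\cV+\Lambda$ and $\Lambda+\Lambda$, then $\sat(n,\cP)=O(n)$.
\end{corollary}

Corollary~\ref{linear} covers every series-parallel poset of width at most 3 and every series-parallel interval order. It also covers every linear sum of disjoint unions of chains, of which the complete multipartite posets are a special case.

Our proof does not describe a saturated family explicitly. We try to add certain small configurations, arranged so that a failed attempt is as useful as a successful one: either way, fewer posets can be added there in future. Section 2 sets this up. The main work is in Section 3, where we cut the ground set into two parts $Y$ and $Z$ and, using a bounded number of auxiliary elements, rule out all sets that both miss an element of $Y$ and contain an element of $Z$. In Section 4 we repeat this inside each part and count the sets that remain.

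Several ingredients come from earlier work. Families that treat a large block of the ground set as a single element appear in \cite{sperner,mns,klmpp}, and the procedure in Lemma~\ref{greedy} is a variant of the greedy colex process of \cite{klmpp}. The depths used in Section 3 are the cube-height of \cite{polynomial} and its dual. Stacking copies of one part of a disconnected poset is the idea behind the construction for special posets in \cite{gluing}.

We write $\bullet$ for the one-point poset. A poset is \textit{connected} if its comparability graph is. For a point $q$ of a poset, $D(q)$ is the set of points less than or equal to $q$, so that the sets $D(q)$ form a copy of the poset. Implicit constants may depend on $\cP$.

\section{Preliminary lemmas}
Fix a series-parallel poset $\cP$ with $p\geq2$ points. We need two facts about it. First, every non-empty subposet of $\cP$ is a single point, or disconnected, or a linear sum of two non-empty posets. Second, the grid $[p]\times[p]$ with the product order contains $\cP$. This follows by induction, placing the two parts of a linear sum in diagonal blocks and the two parts of a disjoint union in antidiagonal blocks.

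Let $Y,Z\subseteq[n]$ be disjoint and non-empty, and let $W=Y\cup Z$. We call a set $E\subseteq[n]$ \textit{low}, \textit{mixed} or \textit{high} if $E\cap W$ is $\emptyset$, $Y$ or $W$ respectively. Its \textit{base} is $E\setminus W$. Let $\cF$ be a $\cP$-free family consisting of low, mixed and high sets.

A \textit{cell} is a set $A\subseteq[n]\setminus W$, regarded as a position relative to $\cF$. It is \textit{above} the low sets whose base is contained in $A$, \textit{below} the high sets whose base contains $A$, and \textit{incomparable} to all other members of $\cF$. In particular, a cell is incomparable to every mixed set. The reason for the definition is the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $X\subseteq W$. Suppose that $X$ is incomparable to $Y$, or that $\cF$ has no mixed sets and $X\notin\{\emptyset,W\}$. Then $A\cup X\notin\cF$, and $A\cup X$ is related to the members of $\cF$ exactly as the cell $A$ is.
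\end{itemize}

To \textit{place} a poset $\cQ$ at $A$ is to adjoin to the poset $\cF$ a copy of $\cQ$, each point of which is related to $\cF$ as $A$ is. The \textit{class} $\K(A)$ consists of all posets $\cQ$, including the empty one, for which the result is $\cP$-free. It is closed under taking subposets. A poset outside $\K(A)$ is an \textit{obstruction} for $A$. Note that $\cP$ is an obstruction, and that every minimal obstruction is isomorphic to a subposet of $\cP$.

The \textit{rank} of $A$ is the number of isomorphism types of non-empty subposets of $\cP$ in $\K(A)$. It is less than $2^p$, and a strictly smaller class has strictly smaller rank. A cell is \textit{dead} if $\bullet$ is an obstruction, that is, if its rank is 0. Otherwise it is \textit{live}.

\begin{lemma}\label{inherit}
Let $A$ be a cell for $\cF$, and let $B$ be a cell for a larger $\cP$-free family $\cF'$, possibly with a different $W$. Suppose that $B$, and all members of a family $\cG\subseteq\cF'\setminus\cF$, are related to $\cF$ as $A$ is. Then $\K(B)\subseteq\K(A)$. Moreover, if $\cQ\in\K(B)$ and $B$ is incomparable to, above, or below all members of $\cG$, then $\K(A)$ contains $\cQ+\cG$, $\cQ*\cG$, or $\cG*\cQ$ respectively.
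\end{lemma}
\begin{proof}
Place $\cQ\in\K(B)$ at $B$. The result is $\cP$-free, and its subposet $\cF\cup\cG\cup\cQ$ is obtained from $\cF$ by placing $\cG\cup\cQ$ at $A$.
\end{proof}

A \textit{stage} consists of $\cF$, $Y$ and $Z$ as above, together with a set of live cells, called \textit{active}. To form an \textit{extension} of a stage, we choose $N\subsetneq Z$, replace $Z$ by $Z'=Z\setminus N$ and $W$ by $W'=W\setminus N$, and do the following.
\begin{itemize}
\item We may add elements of $N$ to the mixed sets, provided that no containment between members of $\cF$ is changed. We identify the altered family with $\cF$.
\item We may add new sets, provided that the family stays $\cP$-free. Each must have the form $A\cup S$, $A\cup S\cup Y$ or $A\cup S\cup W'$, with $A$ active and $S\subseteq N$, and must be related to $\cF$ as $A$ is. We say that it is added \textit{in} $A$, and call $S$ its \textit{pattern}.
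\end{itemize}
The \textit{children} of a cell $A$ are the cells $A\cup S$ with $S\subseteq N$. The active cells of the new stage are the live children of the old active cells. After several extensions we speak of \textit{descendants}. A descendant of $A$, and any set added in $A$ or in a descendant of $A$, is related to the original family as $A$ is, so Lemma~\ref{inherit} applies to them.

The sets we add will always meet $W$ in a non-empty proper subset. Such a set is automatically related correctly to the old low and high sets, so we only have to check that it is incomparable to the old mixed sets.

The number of active cells will be unbounded. What we control is the length of chains among them. A stage has \textit{height at most $H$} if its mixed sets can be partitioned into \textit{clusters}, with sets in different clusters incomparable, and there is a map $\varphi$ from the active cells and the clusters to $[H]$ such that, for active cells $A,B$ and a cluster $\gamma$,
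\begin{itemize}
\item $\varphi(A)<\varphi(B)$ if $A\subsetneq B$;
\item $\varphi(\gamma)<\varphi(A)$ if the base of some member of $\gamma$ is contained in $A$;
\item $\varphi(A)<\varphi(\gamma)$ if the base of some member of $\gamma$ contains $A$.
\end{itemize}
We will always add the same elements of $N$ to all members of a cluster, which changes no containments. If no new mixed sets are added, the new stage has height at most $H(|N|+1)$. Indeed, we can label $A\cup S$ by $(\varphi(A),|S|)$ and $\gamma$ by $(\varphi(\gamma),0)$, and order the labels lexicographically.

A \textit{bounded extension} of a stage of height at most $H$ is a sequence of extensions for which both the number of elements removed from $Z$ and the final height are bounded in terms of $H$ and $p$. Whenever we assert that one exists, we assume that $|Z|$ exceeds this bound.

Our first construction makes the height small, whatever it was before.

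\begin{lemma}\label{greedy}
Consider a stage with no mixed sets and with $|Z|>p$. There is a sequence of $p$ extensions, each removing one element of $Z$ and adding no mixed sets, after which the height is at most $p^2$. Moreover, an active cell that has a chain as an obstruction has no live descendants at the end.
\end{lemma}
\begin{proof}
We describe one extension, with $N=\{x\}$. Go through the active cells $A$ in increasing order of size, adding the low set $A\cup\{x\}$ whenever the family stays $\cP$-free. At the moment when this set is considered, it is related to the current family exactly as the child $A\cup\{x\}$ is, because no earlier cell contains $A$. So either the set is added or this child is dead.

Now go through the active cells in decreasing order of size, adding the high set $A\cup W'$ whenever possible. Both this set and the child $A\cup\emptyset$ are incomparable to the new low sets. As no earlier cell is contained in $A$, they are also related in the same way to the new high sets. So either the set is added or this child is dead.

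Do this for $x_1,\dots,x_p$ in turn. From now on $W$ denotes the original set $Y\cup Z$. For $S\subseteq\{x_1,\dots,x_p\}$ and $i\in[p]$, put $S_i=S\cap\{x_1,\dots,x_i\}$ and
$$E_i(S)=\begin{cases}S_i&\text{if }x_i\in S,\\ S_i\cup\big(W\setminus\{x_1,\dots,x_i\}\big)&\text{if }x_i\notin S.\end{cases}$$
If $A$ is one of the original active cells and $A\cup S$ is live at the end, then all the sets $A\cup E_i(S)$ were added. For $i<j$ the sets $E_i(S)$ and $E_j(S)$ agree on $\{x_1,\dots,x_i\}$. On the rest of $W$ the first is empty or full, and the second is neither. Hence $E_1(S),\dots,E_p(S)$ form a chain of $p$ distinct sets. So $\K(A)$ contains the chain on $p$ points, and therefore all chains, which proves the last assertion.

If $A_1\subsetneq\dots\subsetneq A_p$ are original active cells and all the cells $A_j\cup S$ are live, then the sets $A_j\cup E_i(S)$ form a copy of $[p]\times[p]$. This is impossible, as the grid contains $\cP$. Along a chain of final active cells, $S$ takes at most $p+1$ values, and we have just seen that each occurs at most $p-1$ times. We may therefore let $\varphi(B)$ be the size of a longest chain of active cells with top $B$.
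\end{proof}

Next we show how to work in many cells at once, using the same few elements of $Z$ for all of them.

\begin{lemma}\label{insert}
Consider a stage of height at most $H$, and disjoint subsets $N_0$ and $T=\{t_1,\dots,t_H\}$ of $Z$ with $N=N_0\cup T\neq Z$. Suppose that some active cells $A$ are each given a family $\Gamma_A$ of subsets of $N_0$. There is an extension, adding no mixed sets, in which for each such $A$ either all the low sets
$$A\cup S\cup\{t_{\varphi(A)}\},\qquad S\in\Gamma_A,$$
are added, or $\Gamma_A$ is an obstruction for every child of $A$. The same holds with the high sets $A\cup S\cup(T\setminus\{t_{\varphi(A)}\})\cup W'$ in place of these low sets.
\end{lemma}
\begin{proof}
For the low version we leave the mixed sets unchanged. They contain $Y$ and miss $T$, so they are incomparable to the proposed sets. Go through the cells in decreasing order of $\varphi$, adding the whole family proposed for $A$ if this creates no copy of $\cP$.

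Suppose that $B$ was treated before $A$. Then $B\not\subseteq A$, and if $A\subseteq B$ then $t_{\varphi(A)}\neq t_{\varphi(B)}$. So the sets added in $B$ are incomparable to the sets proposed for $A$. Being low, they are also incomparable to every child of $A$. Adding the proposed sets therefore gives the same poset as placing $\Gamma_A$ at any child of $A$, and the conclusion follows.

For the high version we add all of $N$ to every mixed set, and go through the cells in increasing order of $\varphi$. The argument is the same, with all containments reversed.
\end{proof}

\section{Splitting the ground set}
The aim of this section is Proposition~\ref{split}, which says that all active cells can be killed by a bounded extension. We lower their ranks step by step, by a method that depends on whether the class is closed under linear sums.

Let $\K$ be the class of a live cell. Call a poset $\cG$ \textit{thin} if $\cG+\cQ\in\K$ for every $\cQ\in\K$. Thin posets belong to $\K$, and subposets and disjoint unions of thin posets are thin. Call a poset \textit{critical} if it is not thin but all its proper subposets are. Since $\cP$ is not thin, critical posets exist.

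\begin{lemma}\label{critical}
Let $\cR$ be critical. Then there is $\cJ\in\K$ such that $\cR+\cJ$ is a minimal obstruction. Moreover, $\cR$ is a single point or a linear sum of two non-empty posets.
\end{lemma}
\begin{proof}
Take $\cQ\in\K$ with $\cR+\cQ\notin\K$, and a minimal obstruction $\cR'+\cJ$ with $\cR'\subseteq\cR$ and $\cJ\subseteq\cQ$. Then $\cR'$ is not thin, so $\cR'=\cR$. In particular $\cR$ is a subposet of $\cP$. It is connected, since otherwise it would be a disjoint union of thin posets.
\end{proof}

By Lemma~\ref{inherit}, once a copy of a critical poset has been added in a cell, every descendant incomparable to that copy has smaller rank.

\begin{lemma}\label{reduce}
Every stage of height at most $H$ has a bounded extension, adding no mixed sets, with the following property. If $A$ is active and $\K(A)$ is not closed under linear sums, then all final descendants of $A$ have smaller rank than $A$.
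\end{lemma}
\begin{proof}
There are boundedly many possible classes. It is therefore enough to treat the cells having one given class $\K$ that is not closed under linear sums. We can then deal with the classes one after another, ignoring descendants whose rank has already dropped.

For a poset $\cL$, let $d^-(\cL)$ be the least $a$ such that $\cL$ is isomorphic to a family of subsets of some set $M$, each missing at most $a$ elements of $M$. Dually, let $d^+(\cU)$ be the least $b$ such that $\cU$ is isomorphic to a family of supersets of some set $M$, each having at most $b$ further elements. For posets on at most $p$ points these depths are at most $p$, so at most $p^2$ elements are removed or added in total.

Write each critical poset as a linear sum of as many non-empty summands as possible. Every summand is a single point or disconnected. Among the lowest summands of critical posets choose $\cL$ with $a=d^-(\cL)$ least. Among the highest summands choose $\cU$ with $b=d^+(\cU)$ least. The two need not come from the same critical poset. If $\bullet$ is not thin, then it is the only critical poset and $\cL=\cU=\bullet$.

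\medskip
\noindent\textbf{Case 1.} \textit{Either $\cU*\cQ\in\K$ for all $\cQ\in\K$, or $\cQ*\cL\in\K$ for all $\cQ\in\K$.}

Assume the first alternative. Let $\cR=\cU*\cR^-$ be critical, where $\cR^-$ is thin and possibly empty. As $\K$ is not closed under linear sums, it has a minimal obstruction $\cG'*\cG$ with $\cG$ and $\cG'$ non-empty. Our assumption gives
$$\cU*(\cG+\cR^-+\cR^-)\in\K.$$
Identify the points of $\cG$, $\cR^-$ and $\cU$ with disjoint subsets $N_1$, $N_2$ and $N_3$ of $Z$, and take one more element $x\in Z$. With each down-set taken in its own poset, the displayed poset is represented by the family $\Gamma$ of sets
$$D(g)\cup\{x\},\qquad N_1\cup D(r),\qquad \{x\}\cup D(r),\qquad N_1\cup N_2\cup\{x\}\cup D(u),$$
where $g\in\cG$, $r\in\cR^-$ and $u\in\cU$. Apply the low version of Lemma~\ref{insert} with $\Gamma_A=\Gamma$.

If the sets are not added in $A$, then $\Gamma\in\K$ is an obstruction for every child, so the rank drops. Suppose that they are added, and let $t=t_{\varphi(A)}$. A child containing $N_1\cup\{x,t\}$ is above the copy of $\cG$, so it has $\cG'\in\K$ as an obstruction. The new sets also include two copies of $\cR$, one with all its members containing $N_1\cup\{t\}$ and one with all its members containing $x$. Every other child is incomparable to one of these copies. So the rank drops for all children.

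For the second alternative, carry out this construction for the reversed posets, complement the patterns, and use the high version of Lemma~\ref{insert}.

\medskip
\noindent\textbf{Case 2.} \textit{Case 1 does not hold, and $\bullet$ is not thin.}

Apply the low version of Lemma~\ref{insert} with $\Gamma_A=\{\emptyset\}$. If the set is not added in $A$, all children of $A$ are dead. Otherwise each child is above the new set or incomparable to it. The rank drops in the first case because $\cQ*\bullet\notin\K$ for some $\cQ\in\K$, and in the second because $\bullet$ is critical.

\medskip
\noindent\textbf{Case 3.} \textit{Case 1 does not hold, and $\bullet$ is thin.}

Now a child has smaller rank as soon as it is above a copy of $\cL$, or below a copy of $\cU$, added in its parent. Put
$$c=p^2+3pH+p,\qquad m=pc+1,\qquad \ell_j=m-p^2-3pj\quad(j\in[H]),$$
and take $N\subsetneq Z$ of size $m$. For an active cell $A$ of class $\K$, let $\ell=\ell_{\varphi(A)}$. The \textit{band} of $A$ consists of
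\begin{itemize}
\item the low sets $A\cup S$ with $\ell-a\leq|S|\leq\ell-1$ if $a\geq1$, or with $|S|=\ell$ if $a=0$;
\item the high sets $A\cup S\cup W'$ with $\ell\leq|S|\leq\ell+b-1$ if $b\geq1$, or with $|S|=\ell-1$ if $b=0$,
\end{itemize}
where $S$ ranges over subsets of $N$. All these patterns have size within $p$ of $\ell$. They are non-empty proper subsets of $N$, and miss at most $c$ of its elements. Also $\ell\geq p^2$ and $m-\ell\geq p^2$.

\begin{claim}\label{band}
The band of $A$ is thin. Every child of $A$ is above a copy of $\cL$ in the band or below a copy of $\cU$ in the band.
\end{claim}
\begin{proof}
Suppose that the band contains a critical poset. This is not a single point, so it has disjoint lowest and highest summands $\cL'$ and $\cU'$, with $d^-(\cL')\geq a$ and $d^+(\cU')\geq b$. If $a=b=0$, the band is an antichain, a contradiction.

If $a,b\geq1$, the band is ordered by inclusion of patterns. Let $M$ be the union of the patterns in $\cL'$. Then $a\leq d^-(\cL')\leq|M|-(\ell-a)$ and $b\leq d^+(\cU')\leq\ell+b-1-|M|$. Together these give $\ell\leq|M|\leq\ell-1$, a contradiction.

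If $a=0$ and $b\geq1$, the low sets are minimal in the band, so $\cU'$ consists of high sets. Their patterns all contain the pattern of any member of $\cL'$, which has size at least $\ell$. Hence $d^+(\cU')\leq b-1$, a contradiction. The case $a\geq1$, $b=0$ is dual.

Now consider a child $A\cup S$. If $|S|\geq\ell$, choose $M\subseteq S$ of size $\ell$, and represent $\cL$ by subsets of $M$ missing at most $a$ elements. If $a\geq1$, then $\cL$ is disconnected, so $M$ itself is not used. Thus all these subsets are patterns of low sets of the band. If $|S|\leq\ell-1$, choose $M\supseteq S$ of size $\ell-1$ and represent $\cU$ by supersets of $M$ in the same way.
\end{proof}

To the members of each cluster $\gamma$ we add a fixed subset of $N$ of size $\ell_{\varphi(\gamma)}$. Consider two sets from different bands, or one from a band and one from a cluster. If the part of the first outside $W$ is contained in that of the second, then the first has the smaller value of $\varphi$, and so has more elements of $N$. Hence the two sets are incomparable.

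Go through the active cells of class $\K$ in increasing order of $\varphi$, adding the whole band of $A$ if this creates no copy of $\cP$. If it is added, then by Claim~\ref{band} all children of $A$ have smaller rank.

\begin{claim}\label{failure}
If the band of $A$ is not added, then every child $A\cup S$ with $S\neq N$ has smaller rank. So does $A\cup N$, if $A$ is minimal among the active cells of class $\K$.
\end{claim}
\begin{proof}
Take a copy of $\cP$ that the band would create. Let $\cQ$ be its part in the band of $A$, and let $\cG$ be its part in earlier bands. By Claim~\ref{band} we have $\cQ\in\K$, and we know that $\cG$ is incomparable to $\cQ$. It is enough to arrange that $\cG$ is also incomparable to the child $A\cup S$, for then $\cQ$ is an obstruction for this child.

No earlier cell contains $A$, so no member of $\cG$ is above the child. If $A$ is minimal, then no member of $\cG$ is below it either. In general, suppose that $x\in N\setminus S$. As $|\cG|\leq p$ and $m>pc$, some $x'\in N$ belongs to all members of $\cG$. Exchange $x$ and $x'$ in these sets. Each stays in its own band, and their relations with each other, with $\cQ$ and with the old family are unchanged. They now all contain $x$, so none of them is below the child.
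\end{proof}

Thus, among the children of the cells just treated, those that still have class $\K$ are of the form $A\cup N$ with $A$ not minimal. A longest chain of such children is shorter than a longest chain of the cells we started with. We repeat the construction on these children, using the new bound on the height. After at most $H$ repetitions none remain.
\end{proof}

For classes that are closed under linear sums we use mixed sets.

\begin{proposition}\label{split}
Every stage of height at most $H$ has a bounded extension with no active cells.
\end{proposition}
\begin{proof}
Ranks are less than $2^p$, so it suffices to find a bounded extension in which every final descendant of every active cell has smaller rank than that cell. We do this below for the active cells whose class is closed under linear sums. An application of Lemma~\ref{reduce} afterwards deals with the others.

Let $A$ be active, with $\K=\K(A)$ closed under linear sums. Every minimal obstruction for $A$ is then disconnected. Choose a critical poset $\cR=\{r_1,\dots,r_q\}$, and let $\cJ$ be as in Lemma~\ref{critical}. Since $\cR$ is a point or a linear sum of thin posets, $\cR\in\K$. Let $r^+$ be a maximal and $r^-$ a minimal point of $\cR$.

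We first describe a configuration $\Gamma$, to be added in a descendant of $A$. It uses the set
$$N=\{g,g',x\}\cup N_1\cup N_2\cup N_3,\qquad N_1=\{u_1,\dots,u_p\},\quad N_2=\{v_1,\dots,v_p\},\quad|N_3|=2p.$$
Identify the points of $\cJ*\cJ$ with elements of $N_3$. The configuration has four parts.
\begin{itemize}
\item $\cJ_1$ consists of the mixed sets with patterns $\{g\}\cup N_1\cup D(j)$, for $j$ in the lower half of $\cJ*\cJ$.
\item $\cJ_2$ consists of the mixed sets with patterns $\{g,x\}\cup N_1\cup D(j)$, for $j$ in the upper half of $\cJ*\cJ$.
\item $\cD_1$ has one set for each $r\in\cR\setminus\{r^+\}$, with pattern $\{g,x\}\cup\{u_i:r_i\leq r\}$. It is low if $r<r^+$, and high otherwise.
\item $\cD_2$ has one set for each $r\in\cR\setminus\{r^-\}$, with pattern $\{g\}\cup N_1\cup N_3\cup\{v_i:i\leq q,\ r_i\not\geq r\}$. It is high if $r>r^-$, and low otherwise.
\end{itemize}
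Here $\cJ_1$ and $\cJ_2$ are copies of $\cJ$, while $\cD_1$ and $\cD_2$ are copies of $\cR\setminus\{r^+\}$ and $\cR\setminus\{r^-\}$. Every member of $\cD_1$ contains $x$ and misses an element of $N_1$. Every member of $\cD_2$ misses $x$ and contains an element of $N_2$. It follows that the only relations between different parts are those drawn below, where a line means that all of the lower family is below all of the upper one.

\begin{center}
\begin{tikzpicture}
\node (a) at (0,0) {low sets of $\cD_1$};
\node (b) at (2,1.4) {$\cJ_2$};
\node (c) at (4,0) {$\cJ_1$};
\node (d) at (6,1.4) {high sets of $\cD_2$};
\draw (a)--(b)--(c)--(d);
\end{tikzpicture}
\end{center}

\begin{claim}\label{admissible}
$\Gamma\in\K$.
\end{claim}
\begin{proof}
Suppose that $\Gamma$ contains a minimal obstruction $\cQ$. It has at least two components, and by minimality none of them is thin. Since $\cD_1+\cD_2$ is thin, every component meets $\cJ_1\cup\cJ_2$. If $\cQ$ met both $\cJ_1$ and $\cJ_2$ it would be connected, so it meets only one of them, say $\cJ_i$.

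A set of $\Gamma\setminus\cJ_i$ is comparable to all of $\cJ_i$ or to none of it. A set of the first kind would join the components, so it is not in $\cQ$. Each component is connected, and therefore lies inside $\cJ_i$. This contradicts $\cJ\in\K$.
\end{proof}

Put $N^*=\{g,g'\}\cup N_1\cup N_2$.

\begin{claim}\label{core}
Suppose that $\Gamma$ is added in $B$, where $B$ is $A$ or a descendant of $A$. Then all descendants of $A$ in the new stage have smaller rank than $A$. Moreover, the children $B\cup S$ with $S\cap N^*=\{g\}\cup N_1$ are dead.
\end{claim}
\begin{proof}
Every cell is incomparable to the mixed sets of $\cJ_1$. By Lemma~\ref{inherit}, $\cR\in\K$ is an obstruction for every descendant of $A$.

Let $S\cap N^*=\{g\}\cup N_1$, and place a point at $B\cup S$. If $x\in S$, this point is above the low sets of $\cD_1$ and incomparable to the high ones. So it completes $\cD_1$ to a copy of $\cR$, which is incomparable to $\cJ_1$. If $x\notin S$, it is below the high sets of $\cD_2$ and incomparable to the low ones. So it completes $\cD_2$ to a copy of $\cR$, which is incomparable to $\cJ_2$. Either way we obtain $\cR+\cJ$ placed at $A$, and hence a copy of $\cP$.
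\end{proof}

We now make $H$ extensions, each with a new set $N$. In the $j$th we treat those original cells $A$ whose class is closed under linear sums and whose original label is $j$. These cells are pairwise incomparable as sets. First add $g'$ to every old mixed set. As all sets of our configurations contain $g$ and miss $g'$, they are incomparable to the old mixed sets. Then, for each $A$ in turn, add its configuration $\Gamma$ in one currently active descendant $B$ of $A$, if there is one where this creates no copy of $\cP$. (In the first extension the only candidate is $A$ itself.)

If we succeed, Claim~\ref{core} applies. Suppose that we fail for every $B$. The sets added earlier in this extension are incomparable both to the proposed sets and to all descendants of $A$. So $\Gamma$ is an obstruction for every child of every such $B$, and by Claim~\ref{admissible} the rank drops again.

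It remains to bound the height. Let $\varphi$ be the labelling before one of these extensions. Each new family $\cJ_1\cup\cJ_2$ forms a new cluster, and is incomparable to all other clusters. Use the following labels, ordered lexicographically: an active cell $C\cup S$ gets $(\varphi(C),|S\cap N^*|,|S\setminus N^*|)$, an old cluster $\gamma$ gets $(\varphi(\gamma),0,0)$, and the cluster added in $B$ gets $(\varphi(B),p+1,0)$.

The required inequalities are immediate, except when comparing the cluster added in $B$ with an active child $B\cup S$. All patterns in the cluster meet $N^*$ in $\{g\}\cup N_1$, while $S\cap N^*$ is a different set by Claim~\ref{core}. So $|S\cap N^*|>p+1$ if $S$ contains one of these patterns, and $|S\cap N^*|<p+1$ if $S$ is contained in one, as required. Thus each extension multiplies the bound on the height by at most $(|N|+1)^2$.
\end{proof}

\section{Proof of the main theorem}
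We now apply Proposition~\ref{split} recursively. Call $W\subseteq[n]$ a \textit{block} for $\cF$ if every member of $\cF$ contains $W$ or misses it. There are then no mixed sets, so cells and their classes do not depend on how $W$ is divided into $Y$ and $Z$. We say that the cell $A$ \textit{represents} the sets $A\cup X$ with $\emptyset\neq X\subsetneq W$.

Each split replaces a cell by boundedly many cells. This alone would only give a polynomial bound, so we must also ensure that few of the new cells keep the rank of the old one.

Let $\rho(A)$ be the least branching number of an obstruction for $A$, so that $\rho(A)\leq s(\cP)$. Suppose that $A$ is live and $\K(A)$ is closed under linear sums. Take a minimal obstruction with branching number $\rho(A)$. It is disconnected, so by the definition of $s$ one of its components has smaller branching number. We may therefore write it as
\begin{equation}\label{choice}
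\cQ_A+\cR_A,\qquad\text{where }\cQ_A,\cR_A\in\K(A)\text{ and }s(\cR_A)\leq\rho(A)-1.
\end{equation}
We make this choice depend only on the class $\K(A)$.

\begin{lemma}\label{step}
There is a constant $k=k(p)$ with the following property. Let $W$ be a block for a $\cP$-free family $\cF$, with $|W|>2k+2$, and let $\mathcal C$ be a set of live cells. Then there is a partition $W=N\cup Y\cup Z'$ with $|N|\leq k$ and $1\leq|Y|,|Z'|\leq|W|/2$, and a $\cP$-free family $\cF'\supseteq\cF$ whose new members have the form
\begin{equation}\label{corners}
A\cup S,\quad A\cup S\cup Y\quad\text{or}\quad A\cup S\cup Y\cup Z'\qquad(A\in\mathcal C,\ S\subseteq N).
\end{equation}
Define the \emph{successors} of $A$ to be the cells $A\cup S$ for the block $Y$ and the cells $A\cup S\cup Y$ for the block $Z'$, where $S\subseteq N$. Then the following hold for every $A\in\mathcal C$.
\begin{enumerate}[label=\textup{(\roman*)}]
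\item If $S\subseteq N$, and $X\subseteq Y\cup Z'$ is incomparable to $Y$, then $\cF'\cup\{A\cup S\cup X\}$ contains $\cP$.
\item If $\rho(A)=0$, then all successors of $A$ are dead.
\item If some successor of $A$ has class $\K(A)$, then this class is closed under linear sums and $\cF'$ contains two copies of $\cQ_A$. One consists of sets $A\cup S$ with $\emptyset\neq S\subseteq N$, and the other of sets $A\cup S\cup Y\cup Z'$ with $S\subsetneq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $W$ into $Y$ and $Z$ with $|Y|=\lfloor|W|/2\rfloor$, and declare the cells of $\mathcal C$ active. Apply Lemma~\ref{greedy} and then Lemma~\ref{reduce}. Next apply the low version of Lemma~\ref{insert}, followed by the high version. In both, for every $A\in\mathcal C$ whose class is closed under linear sums, we give a copy of $\cQ_A$ to each active descendant of $A$. Finally apply Proposition~\ref{split}. The height is at most $p^2$ after the first of these steps, so the set $N$ of all elements removed from $Z$ has size bounded in terms of $p$. It is non-empty, so $Z'=Z\setminus N$ has size at most $|W|/2$.

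All the cells $A\cup S$ are dead in the final stage, and so $(\dagger)$ gives (i).

Just before Proposition~\ref{split} is applied there are no mixed sets. Each successor of $A$ is related to the family at that moment as one of the descendants of $A$ at that moment is. By Lemma~\ref{inherit}, its class is contained in the class of that descendant. Hence Lemma~\ref{greedy} gives (ii).

Suppose that some successor has class $\K(A)$. By Lemma~\ref{reduce}, this class is closed under linear sums. If either application of Lemma~\ref{insert} had added no copy of $\cQ_A$ in any descendant of $A$, then $\cQ_A\in\K(A)$ would be an obstruction for all successors. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We build a binary tree, each node of which has a block and a set of cells. We begin with the empty family and a root with block $[n]$ and the single cell $\emptyset$. Nodes are processed one at a time. On reaching a node with block $W$, we evaluate the classes of its cells with respect to the current family, and discard the dead ones. If $|W|\leq2k+2$, the node is a leaf. Otherwise we apply Lemma~\ref{step} and create two new nodes, with blocks $Y$ and $Z'$, whose cells are the corresponding successors.

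The blocks of the nodes waiting to be processed are pairwise disjoint. By \eqref{corners} and induction, every member of the current family, and every cell of a waiting node, contains or misses each of these blocks. So Lemma~\ref{step} is always applicable. The tree has depth at most $\log_2n$ and at most $2n$ nodes. Classes only shrink as the family grows, so (ii) and (iii) remain true when the class of a successor is evaluated at its own node.

Fix a path down the tree. For the next two claims we consider only cells on this path, so each cell has at most $b=2^k$ successors. The \textit{$h$th generation} of a cell consists of the live cells reached from it by taking successors $h$ times.

\begin{claim}\label{siblings}
Let $A$ and $B$ be distinct live successors of $C$. Suppose that some successor of $A$ has class $\K(C)$. Then $\K(C)$ is closed under linear sums, and every successor of $B$ has $\cR_C$ as an obstruction.
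\end{claim}
\begin{proof}
We have $\K(A)=\K(C)$, so (iii) applies to $A$ and provides two copies of $\cQ_A=\cQ_C$. Let $N\cup Y\cup Z'$ be the partition made at the node of $A$ and $B$. Any set represented by a successor of $B$ has the form $B\cup S\cup X$, with $S\subseteq N$ and $\emptyset\neq X\subsetneq Y\cup Z'$. If $A\not\subseteq B$, such a successor is incomparable to the first copy. Otherwise $B\not\subseteq A$, and it is incomparable to the second.

Both copies consist of sets represented by $C$, and $\cQ_C+\cR_C$ is an obstruction for $C$. The claim now follows from Lemma~\ref{inherit}.
\end{proof}

\begin{claim}\label{count}
Let $t\geq1$. If $C$ has rank at most $r$ and $\rho(C)\leq t$, then its $h$th generation has size at most $(2b^2)^r(h+1)^{t-1}$.
\end{claim}
\begin{proof}
We use induction on $r$. The cases $r=0$ and $h=0$ are clear, so let $r,h\geq1$ and put $M=(2b^2)^{r-1}$. Call a cell in one of the generations $0,\dots,h-1$ \textit{stable} if it has a successor with class $\K(C)$. If $C$ is not stable, then all its successors have rank less than $r$, and induction gives the bound $bM(h+1)^{t-1}$.

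Suppose that $C$ is stable. The predecessor of any other stable cell is stable. By Claim~\ref{siblings} and \eqref{choice}, no cell has two stable successors. So the stable cells form a sequence $C=C_0,C_1,\dots,C_j$, each a successor of the one before, with $j\leq h-1$. Every cell of generation $h$ is reached through $C_j$, or through a successor $B\neq C_i$ of $C_{i-1}$ for some $i\in[j]$.

There are at most $b^2M(h+1)^{t-1}$ cells of the first kind. This is clear if $j=h-1$. Otherwise no successor of $C_j$ is stable, so the at most $b^2$ cells two generations after $C_j$ have rank less than $r$, and we apply induction.

For the second kind, fix $i$. The cells $B$ have at most $b^2$ successors in total. By Claim~\ref{siblings} and \eqref{choice}, each of these has rank less than $r$ and $\rho\leq t-1$. If $t\geq2$, induction and summation over $i$ give at most $hb^2M(h+1)^{t-2}$ cells. If $t=1$, then by (ii) these successors have no live successors of their own. So only $i=h-1$ contributes, and it gives at most $b^2$ cells.

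In all cases the total is at most $2b^2M(h+1)^{t-1}$, as required.
\end{proof}

Applying Claim~\ref{count} to the root with $t=s(\cP)$, we see that every node has $O\big((\log n)^{s(\cP)-1}\big)$ live cells. Call a set \textit{exceptional} if it is $\emptyset$ or $[n]$, or has the form \eqref{corners} at some node that is not a leaf, or is represented by a live cell of a leaf. Each live cell accounts for boundedly many exceptional sets, so their number is $O\big(n(\log n)^{s(\cP)-1}\big)$.

Let $\cF$ be the final family, and let $E$ be a set that is not exceptional. We show that $\cF\cup\{E\}$ contains $\cP$. The cell of the root represents $E$, so we may take a deepest node with a cell $A$ representing $E$. If $A$ is dead, we are done by $(\dagger)$. Otherwise the node is not a leaf, and $E=A\cup S\cup X$ with $S\subseteq N$, $X\subseteq Y\cup Z'$ and $X\notin\{\emptyset,Y,Y\cup Z'\}$. If $X$ were comparable to $Y$, then a successor of $A$ would represent $E$. So $X$ is incomparable to $Y$, and we are done by (i).

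Finally, extend $\cF$ to a maximal $\cP$-free family. This family is $\cP$-saturated and consists only of exceptional sets, which proves the theorem.
\end{proof}

\section{Concluding remarks}
The power of $n$ in Theorem~\ref{main} cannot be lowered, as the diamond shows \cite{diamond}. Together with the following extension of that result, the theorem determines the exponent of growth for many posets. Here $\mathcal A_k$ is the antichain on $k$ points.

\begin{proposition}[Ivan and Jaffe \cite{sums}]
If $\cP_1$ and $\cP_2$ are non-empty posets and $k\geq2$, then $\sat(n,\cP_2*\mathcal A_k*\cP_1)=\Omega(n)$.
\end{proposition}

\begin{corollary}
If $\cP_1$ and $\cP_2$ are series-parallel and $k\geq2$, then $\sat(n,\cP_2*\mathcal A_k*\cP_1)=n^{1+o(1)}$. If neither $\cP_1$ nor $\cP_2$ contains $\cV+\cV$, $\cV+\Lambda$ or $\Lambda+\Lambda$, then this saturation number is $\Theta(n)$.
\end{corollary}

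The second statement follows from Corollary~\ref{linear}, since a disconnected subposet of a linear sum lies inside one summand.

Our result falls short of the full conjecture in two respects. The first is the logarithmic factor when $s(\cP)\geq2$. It arises because each level of the tree creates new live cells of smaller rank, which may survive down to the leaves. We do not know whether it can always be removed.

The second is the restriction to series-parallel posets. Section 3 relies on every minimal obstruction of a live cell being disconnected or a linear sum. If $\cP$ is neither, then the $\cP$-free posets are closed under both operations, and our method of lowering ranks does not apply. A natural test case is the poset formed by the singletons of $[k]$ and their complements. Is its saturation number at most $n^{1+o(1)}$ for every $k$?

\end{document}
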